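\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\def\mod{\mathop{\rm mod}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\pd{\mathop{\rm pd}\nolimits}
\def\gldim{\mathop{\rm gl.dim}\nolimits}
\def\add{\mathop{\rm add}\nolimits}
\def\rad{\mathop{\rm rad}\nolimits}

\title{\Large \bf Simple Modules and Maximal Orthogonal Subcategories:\\
An Elementary Proof of a Theorem of Huang and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
Let $\Lambda$ be an $(n-1)$-Auslander algebra of global dimension $n$
which has a maximal $(n-1)$-orthogonal subcategory. Huang and Zhang
proved that a simple module of projective dimension $n-1$ is never
injective, and that it has injective dimension $n$ exactly when it
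embeds in an indecomposable projective module of injective dimension
$n$. We deduce this theorem from the definitions by dimension
shifting. The proof needs no grade conditions, transposes,
approximations or Auslander-Reiten theory. It covers all projective
dimensions from $1$ to $n-1$, and the subcategory need not be
functorially finite. The companion classification of simple modules
of projective dimension $n$ follows at the same time.
\end{abstract}

\vspace{0.5cm}

\centerline{\large \bf 1. Introduction}

\vspace{0.2cm}

Maximal $(n-1)$-orthogonal subcategories, now usually called
$n$-cluster tilting subcategories, were introduced by Iyama in [Iy2]
as the setting of higher Auslander-Reiten theory. Their existence is
a strong restriction on an algebra. For higher Auslander algebras it
was investigated by Iyama in [Iy3], and by Huang and Zhang in [HZ1]
and [HZ2]. The main theorem of [HZ1] expresses the restriction in
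terms of simple modules.

\vspace{0.2cm}

{\bf Theorem} ([HZ1, Theorem 3.8]) {\it Suppose that $n\geq 2$, that
$\Lambda$ is an $(n-1)$-Auslander algebra of global dimension $n$,
and that $\mod\Lambda$ has a maximal $(n-1)$-orthogonal subcategory.
Then every simple module $S$ with $\pd_{\Lambda}S=n-1$ has the
following properties.

(1) $S$ is not injective.

(2) $1\leq\id_{\Lambda}S\leq n-1$ if and only if
$\Hom_{\Lambda}(S,P)=0$ for all indecomposable projective modules $P$
with $\id_{\Lambda}P=n$.

(3) $\id_{\Lambda}S=n$ if and only if $\Hom_{\Lambda}(S,P)\neq 0$ for
at least one such module $P$.}

\vspace{0.2cm}

The proof in [HZ1], which is the only one we know in the literature,
determines the minimal left approximation of $S$ by the given
subcategory $\mathscr{C}$. It rests on three earlier results. The
first is Iyama's theorem that the modules of grade at least $n$ are
closed under submodules and factor modules [Iy1, Proposition 2.4].
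This is applied over both $\Lambda$ and $\Lambda^{op}$, using the
left-right symmetry of higher Auslander algebras. The second is
Miyashita's result on duals of minimal projective resolutions [M,
Proposition 4.2]. The third is Iyama's bound on the length of minimal
$\mathscr{C}$-resolutions [Iy2, Theorem 2.2.3].

The purpose of this paper is to give a proof which needs none of
these results and quotes no others in their place. The idea is as
follows. If $\id_{\Lambda}S=n$, then the $(n-1)$st cosyzygy of $S$
has a non-split extension with an injective module, so it is not
right orthogonal to $\mathscr{C}$. The two orthogonals of
$\mathscr{C}$ coincide, so it also fails to be left orthogonal to
some indecomposable $C\in\mathscr{C}$. {\it Any} such $C$ turns out to
be a projective module as required in (3). Thus no approximation has
to be constructed.

In Section 2, we fix the notation and prove one lemma on the
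indecomposable modules in $\mathscr{C}$.

In Section 3, we characterize the simple modules of injective
dimension $n$ and obtain the theorem, for $1\leq\pd_{\Lambda}S\leq
n-1$ and without functorial finiteness (Theorem 3.3). We then recover
[HZ1, Proposition 3.9 and Corollary 3.12], which concern simple
modules of projective dimension $n$. The remaining results of [HZ1]
are not treated here.

\vspace{0.5cm}

\centerline{\large \bf 2. Preliminaries}

\vspace{0.2cm}

Throughout, $\Lambda$ is an Artin algebra and $n\geq 2$ is an
integer. All modules belong to the category $\mod\Lambda$ of finitely
generated left $\Lambda$-modules, and $\mathbb{D}$ is the usual
duality. We write $I^k(M)$ for the $k$th term of the minimal injective
resolution of $M$ and $\Omega^{-k}M$ for the $k$th cosyzygy. Thus
$\Omega^{0}M=M$, and there are exact sequences
$$0\to\Omega^{-k}M\to I^k(M)\to\Omega^{-k-1}M\to 0\qquad(k\geq 0).$$
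For a full subcategory $\mathscr{C}$ of $\mod\Lambda$, put
\begin{align*}
{}^{\bot_{n-1}}\mathscr{C}&=\{X\ |\ \Ext_{\Lambda}^i(X,\mathscr{C})=0
\text{ for } 1\leq i\leq n-1\},\\
\mathscr{C}^{\bot_{n-1}}&=\{X\ |\ \Ext_{\Lambda}^i(\mathscr{C},X)=0
\text{ for } 1\leq i\leq n-1\}.
\end{align*}

{\bf Definition 2.1} (1) ([Iy2]) A {\it maximal $(n-1)$-orthogonal
subcategory} of $\mod\Lambda$ is a functorially finite full
subcategory $\mathscr{C}$ such that
$$\mathscr{C}={}^{\bot_{n-1}}\mathscr{C}=\mathscr{C}^{\bot_{n-1}}.
\eqno{(*)}$$

(2) ([Iy3]) $\Lambda$ is an {\it $(n-1)$-Auslander algebra} if
$\gldim\Lambda\leq n$ and $I^k(\Lambda)$ is projective for $0\leq
k\leq n-1$.

\vspace{0.2cm}

{\it For the rest of the paper we assume that $\gldim\Lambda\leq n$
and that $\mathscr{C}$ is a full subcategory satisfying $(*)$.} Then
$\mathscr{C}$ is closed under direct summands and contains all
projective and all injective modules.

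For any module $N$ and any $C\in\mathscr{C}$, consider the exact
sequence
$$\Ext_{\Lambda}^j(I^0(N),C)\to\Ext_{\Lambda}^j(N,C)
\stackrel{\delta}{\longrightarrow}
\Ext_{\Lambda}^{j+1}(\Omega^{-1}N,C)\to
\Ext_{\Lambda}^{j+1}(I^0(N),C).$$ Since $I^0(N)\in\mathscr{C}$, we
see that
$$\delta \text{ is monic for } 1\leq j\leq n-1
\text{ and epic for } 0\leq j\leq n-2. \eqno{(**)}$$

Part (2) of the next lemma is known, see [HZ1, Corollary 3.5] and
[Iy3, Lemma 2.3]. We prove the whole lemma by extending a map to an
injective envelope, a device which Huang and Zhang use for simple
modules in the proof of [HZ1, Proposition 3.9(2)].

\vspace{0.2cm}

{\bf Lemma 2.2} {\it Let $C\in\mathscr{C}$ be indecomposable.

(1) If $C$ is not injective, then every non-zero submodule of $C$ has
injective dimension $n$, and $\Hom_{\Lambda}(I,C)=0$ for every
injective module $I$.

(2) If $C$ is not projective, then $\Hom_{\Lambda}(C,P)=0$ for every
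projective module $P$.}

\vspace{0.2cm}

{\it Proof.} (1) Let $N\subseteq C$ with $\id_{\Lambda}N\leq n-1$, so
that $\Omega^{-n}N=0$. By $(**)$,
$$\Ext_{\Lambda}^1(\Omega^{-1}N,C)\hookrightarrow\cdots
\hookrightarrow\Ext_{\Lambda}^n(\Omega^{-n}N,C)=0.$$ Hence the
inclusion $N\to C$ extends to a map $I^0(N)\to C$, which is monic
because $N$ is essential in $I^0(N)$. As $C$ has no non-zero injective
direct summand, $N=0$. This proves the first assertion. The second
follows, because $\gldim\Lambda\leq n$ forces every factor module of
$I$ to have injective dimension at most $n-1$.

(2) The standing assumptions hold for $\Lambda^{op}$ and
$\mathbb{D}\mathscr{C}$. Apply (1) to $\mathbb{D}C$.
$\hfill{\square}$

\vspace{0.5cm}

\centerline{\large \bf 3. Injective dimensions of simple modules}

\vspace{0.2cm}

We begin with the key step, in which $\Lambda$ need not be a higher
Auslander algebra. Testing the $(n-1)$st cosyzygy for membership in
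$\mathscr{C}$ is suggested by [Iy2, 2.2.1 and 2.2.2], where
resolutions by $\mathscr{C}$-approximations are used. Here the
ordinary injective resolution is enough.

\vspace{0.2cm}

{\bf Proposition 3.1} {\it A simple module $S$ has injective dimension
$n$ if and only if it embeds in a non-injective indecomposable module
$C\in\mathscr{C}$.}

\vspace{0.2cm}

{\it Proof.} The sufficiency is contained in Lemma 2.2(1).

Suppose that $\id_{\Lambda}S=n$, and put $Y=\Omega^{-(n-1)}S$. Since
$Y$ is not injective, the exact sequence $0\to Y\to I^{n-1}(S)\to
I^n(S)\to 0$ does not split. Hence
$Y\notin\mathscr{C}^{\bot_{n-1}}={}^{\bot_{n-1}}\mathscr{C}$, and so
$\Ext_{\Lambda}^i(Y,C)\neq 0$ for some indecomposable
$C\in\mathscr{C}$ and some $1\leq i\leq n-1$. In particular, $C$ is
not injective. With $k=n-1-i$, we get from $(**)$ epimorphisms
$$\Hom_{\Lambda}(\Omega^{-k}S,C)\twoheadrightarrow\cdots
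\twoheadrightarrow\Ext_{\Lambda}^i(\Omega^{-k-i}S,C)
=\Ext_{\Lambda}^i(Y,C)\neq 0.$$ By Lemma 2.2(1), $\Omega^{-k}S$ is
therefore not a factor module of an injective module. Thus $k=0$ and
$\Hom_{\Lambda}(S,C)\neq 0$. $\hfill{\square}$

\vspace{0.2cm}

The Auslander condition enters only through the following lemma. The
embedding found in its proof also appears in [HZ1, Proposition 2.6]
and [HZ2, Lemma 4.1].

\vspace{0.2cm}

{\bf Lemma 3.2} {\it Let $\Lambda$ be an $(n-1)$-Auslander algebra and
$S$ a simple module with $\pd_{\Lambda}S=d\leq n-1$. Then every
indecomposable $C\in\mathscr{C}$ containing $S$ is projective.}

\vspace{0.2cm}

{\it Proof.} The functor $\Ext_{\Lambda}^d(S,-)$ is non-zero and right
exact, so $\Ext_{\Lambda}^d(S,\Lambda)\neq 0$. Hence there is a
non-zero map $S\to I^d(\Lambda)$, and it extends to a non-zero map
$C\to I^d(\Lambda)$. Since $I^d(\Lambda)$ is projective, so is $C$ by
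Lemma 2.2(2). $\hfill{\square}$

\vspace{0.2cm}

The theorem of Huang and Zhang is the case $\pd_{\Lambda}S=n-1$ of the
next result.

\vspace{0.2cm}

{\bf Theorem 3.3} {\it Let $\Lambda$ be an $(n-1)$-Auslander algebra
such that $\mod\Lambda$ has a subcategory $\mathscr{C}$ satisfying
$(*)$, and let $S$ be a simple module with $1\leq\pd_{\Lambda}S\leq
n-1$.

(1) $S$ is not injective.

(2) $1\leq\id_{\Lambda}S\leq n-1$ if and only if
$\Hom_{\Lambda}(S,P)=0$ for all indecomposable projective modules $P$
with $\id_{\Lambda}P=n$.

(3) $\id_{\Lambda}S=n$ if and only if $\Hom_{\Lambda}(S,P)\neq 0$ for
at least one such module $P$.}

\vspace{0.2cm}

{\it Proof.} (1) If $S$ were injective, then it would lie in
$\mathscr{C}$ and be projective by Lemma 3.2, contrary to
$\pd_{\Lambda}S\geq 1$.

(3) By Lemmas 3.2 and 2.2(1), the non-injective indecomposable modules
in $\mathscr{C}$ containing $S$ are exactly the indecomposable
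projective modules of injective dimension $n$ containing $S$. Now
apply Proposition 3.1.

(2) By (1) we have $1\leq\id_{\Lambda}S\leq n$, so (2) is a
restatement of (3). $\hfill{\square}$

\vspace{0.2cm}

Both alternatives in Theorem 3.3 can occur over the same algebra.

\vspace{0.2cm}

{\bf Example 3.4} Let $\Lambda$ be the algebra over a field defined by
the quiver
$$\xymatrix@R=0.5cm{1\ar[r]&2\ar[r]\ar[d]&3\ar[d]&\\
&4\ar[r]&5\ar[r]&6}$$ in which the square commutes and the paths $1\to
2\to 4$ and $4\to 5\to 6$ are zero. It is an Auslander algebra with a
maximal 1-orthogonal subcategory [Iy3, Section 1.1]. Since $\rad
P(3)\cong P(5)$ and $\rad P(5)\cong P(6)$, both $S(3)$ and $S(5)$ have
projective dimension 1. The non-injective indecomposable projective
modules are $P(4)$, $P(5)$ and $P(6)$, with socles $S(5)$, $S(6)$ and
$S(6)$. Hence $\id_{\Lambda}S(3)=1$ and $\id_{\Lambda}S(5)=2$.

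\vspace{0.2cm}

We turn to the results of [HZ1] on simple modules of projective
dimension $n$. For such modules over an $(n-1)$-Auslander algebra, the
following is [HZ1, Proposition 3.9]. Neither restriction is needed for
(1)--(3).

\vspace{0.2cm}

{\bf Corollary 3.5} {\it Let $S$ be a simple module, and let
$\mathscr{C}_S$ be the class of indecomposable modules
$C\in\mathscr{C}$ with $\Hom_{\Lambda}(S,C)\neq 0$ and $C\not\cong
I^0(S)$.

(1) $S$ is injective if and only if $S\in\mathscr{C}$ and
$\mathscr{C}_S$ is empty.

(2) $1\leq\id_{\Lambda}S\leq n-1$ if and only if $S\notin\mathscr{C}$
and $\mathscr{C}_S$ is empty.

(3) $\id_{\Lambda}S=n$ if and only if $\mathscr{C}_S$ is not empty.

\noindent If $\pd_{\Lambda}S=n$, then no module in $\mathscr{C}_S$ is
projective.}

\vspace{0.2cm}

{\it Proof.} An indecomposable module containing $S$ is injective
exactly when it is isomorphic to $I^0(S)$, so (3) is Proposition 3.1.
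If $\id_{\Lambda}S\leq n-1$, then by Lemma 2.2(1), $S$ lies in
$\mathscr{C}$ exactly when it is injective. Together with (3), this
gives (1) and (2). Finally, a submodule of a projective module has
projective dimension at most $n-1$. $\hfill{\square}$

\vspace{0.2cm}

{\bf Corollary 3.6} ([HZ1, Corollary 3.12]) {\it If $\Lambda$ is an
$(n-1)$-Auslander algebra and
$\mathscr{C}\neq\add_{\Lambda}(\Lambda\oplus\mathbb{D}\Lambda^{op})$,
then $\pd_{\Lambda}S=\id_{\Lambda}S=n$ for some simple module $S$.}

\vspace{0.2cm}

{\it Proof.} Choose an indecomposable $C\in\mathscr{C}$ which is
neither projective nor injective, and a simple submodule $S$ of $C$.
Then $\pd_{\Lambda}S=n$ by Lemma 3.2 and $\id_{\Lambda}S=n$ by Lemma
2.2(1). $\hfill{\square}$

\vspace{0.5cm}

\begin{thebibliography}{HZ2}

\bibitem[HZ1]{HZ1} Z. Y. Huang and X. J. Zhang, {\it The existence of
maximal $n$-orthogonal subcategories}. J. Algebra {\bf 321} (2009),
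2829--2842; arXiv:0903.0758.

\bibitem[HZ2]{HZ2} Z. Y. Huang and X. J. Zhang, {\it Higher Auslander
algebras admitting trivial maximal orthogonal subcategories}.
arXiv:0903.0761.

\bibitem[Iy1]{Iy1} O. Iyama, {\it Symmetry and duality on
$n$-Gorenstein rings}. J. Algebra {\bf 269} (2003), 528--535.

\bibitem[Iy2]{Iy2} O. Iyama, {\it Higher-dimensional Auslander-Reiten
theory on maximal orthogonal subcategories}. Adv. Math. {\bf 210}
(2007), 22--50.

\bibitem[Iy3]{Iy3} O. Iyama, {\it Cluster tilting for higher Auslander
algebras}. Adv. Math. {\bf 226} (2011), 1--61; arXiv:0809.4897.

\bibitem[M]{M} Y. Miyashita, {\it Tilting modules of finite projective
dimension}. Math. Z. {\bf 193} (1986), 113--146.

\end{thebibliography}
\end{document}
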